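\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[theo]{Remark}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\AT}{\mathcal{AT}}

\title{Acylindrical hyperbolicity of outer automorphism groups of free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\Out(G)$ is acylindrically hyperbolic whenever $G$ is a finitely generated free product of at least three nontrivial groups, which answers a question of Genevois and Horbez \cite{GeH21}, and we determine exactly when the corresponding statement holds for countable factors.
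\end{abstract}

\section*{Introduction}

Let $G=G_1\ast\dots\ast G_k\ast F_N$, where the $G_i$ are nontrivial countable groups and $F_N$ is free of rank $N$. Let $\F$ be the set of conjugacy classes of the subgroups $G_i$, and let $\Out(G,\F)$ be the group of outer automorphisms of $G$ that permute these classes. This is all of $\Out(G)$ when $G$ is finitely generated and the decomposition is its Grushko decomposition. A group is \emph{acylindrically hyperbolic} if it has a nonelementary acylindrical action on a hyperbolic space \cite{Osi16}. Genevois and Horbez proved that the automorphism group of every finitely generated infinitely-ended group is acylindrically hyperbolic. They observed that this can fail for $\Out(A\ast B)$, and stated the case of three or more factors as an open question \cite[Introduction]{GeH21}. We answer it positively.

\begin{theo}\label{main}
Let $G$ be a finitely generated group that splits as a free product of at least three nontrivial groups. Then $\Out(G)$ is acylindrically hyperbolic.
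\end{theo}

This is a special case of the following characterization.

\begin{theo}\label{general}
Let $G=G_1\ast\dots\ast G_k\ast F_N$ be as above, with $k+N\ge 3$. The following are equivalent.
\begin{enumerate}
\item The group $\Out(G,\F)$ is acylindrically hyperbolic.
\item The action of $\Out(G,\F)$ on the relative free factor graph has a loxodromic WPD element.
\item Every $G_i$ has a finite subset that is fixed pointwise by no nontrivial automorphism of $G_i$.
\end{enumerate}
\end{theo}

Our proof uses the description of the boundary of the relative free factor graph by arational trees, due to Guirardel and Horbez \cite{GH19,GH22}. The difficulty is that the relative outer space is not locally compact, and that a loxodromic element may commute with infinitely many automorphisms of the factors. We show that an automorphism which coarsely fixes a long segment pointing towards an arational tree $T$ is determined, up to finitely many choices, on a subgroup read off from the overlaps of arcs in $T$. To find trees for which this subgroup is large, we use the idea behind Horbez's proof of the Handel--Mosher alternative \cite{Hor16}: each unsuitable tree determines a canonical finite set of subgroups, and a maximum principle then prevents a stationary measure from charging such trees. This requires countably many possible subgroups, so we work with one cyclic subgroup of each factor at a time. The WPD element is a product of finitely many of the automorphisms obtained in this way.

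Theorem \ref{main} implies that $\Out(G)$ is SQ-universal \cite{DGO17} and has infinite-dimensional second bounded cohomology \cite{BF02}. It applies for instance to right-angled Artin and Coxeter groups whose defining graph has at least three components. Together with Remark \ref{two}, it covers all finitely generated free products.

For free groups, Theorem \ref{main} is due to Bestvina and Feighn \cite{BF14}, who showed that fully irreducible automorphisms are WPD. Handel and Mosher \cite{HM15} obtained the weaker WWPD property for certain relatively irreducible elements of subgroups of $\Out(F_N)$. The result of \cite{GeH21} has been extended to automorphism groups of graph products in \cite[Appendix A]{EH24}. The WPD elements found in \cite{GeH21} are inner, so they give no information on $\Out(G)$.

\section{Review}

\subsection{Gromov hyperbolic spaces}

Let $X$ be a connected $\delta$-hyperbolic graph with a base vertex $x$, and let $\Gamma$ be a group acting on $X$. We write $(y|z)_x$ for the Gromov product and $\Lambda(H)\subseteq\partial X$ for the limit set of a subgroup $H$. For $r\ge 0$, we set
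\[
C_r(y,z):=\{g\in\Gamma \mid d(y,gy)\le r \text{ and } d(z,gz)\le r\}.
\]
A loxodromic element $g$ is \emph{WPD} \cite{BF02} if for every $r$, the set $C_r(x,g^Mx)$ is finite for some $M$. A group that is not virtually cyclic and has an action with such an element is acylindrically hyperbolic \cite[Theorem 1.2]{Osi16}.

A subgroup $H$ is \emph{nonelementary} if it contains two loxodromic elements with no common fixed point in $\partial X$. We will use three standard facts; see \cite[Section 8.2]{Gro87} and \cite{DSU17} for the first two, and \cite[Theorem 1.1]{MT18} for the third.
\begin{itemize}
\item If $H$ contains a loxodromic element, then either $H$ is nonelementary or it has a finite orbit in $\Lambda(H)$.
\item If $H$ is nonelementary and $\xi,\eta\in\Lambda(H)$, there are $g_n\in H$ with $g_nx\to\xi$ and $g_n^{-1}x\to\eta$.
\item If $H$ is nonelementary, $H$ and $X$ are countable, and $\mu$ is a probability measure on $H$ with full support, then $\Lambda(H)$ carries a probability measure $\nu$ that is \emph{$\mu$-stationary}, i.e.\ $\nu=\sum_g\mu(g)\,g_\ast\nu$.
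\end{itemize}

The next lemma is a form of the usual construction of loxodromic elements by concatenation.

\begin{lemma}\label{wpd}
For all $\delta$ and $E$, there are $L$ and $r_0$ with the following property. Let $g_1,\dots,g_m\in\Gamma$ satisfy $d(x,g_jx)\ge L$ and $(g_j^{-1}x|g_{j+1}x)_x\le E$ for all $j$ modulo $m$. Assume that only finitely many elements of $\Gamma$ move each of the points $x_j:=g_1\cdots g_jx$, for $0\le j\le m$, by at most $r_0$. Then $g:=g_1\cdots g_m$ is loxodromic and WPD.
\end{lemma}

\begin{proof}
Extend the sequence by $x_{j+m}=gx_j$. If $L$ is large, the local-to-global principle shows that $g$ is loxodromic, and that $x_j$ is $E'$-close to any geodesic from $x_p$ to $x_q$ whenever $p\le j\le q$, where $E'=E'(\delta,E)$.

Fix $r$, and let $M$ be large. Let $\sigma$ be a geodesic from $y:=g^{-M}x$ to $z:=g^Mx$, with $\sigma(0)=y$. Choose integers $t_0,\dots,t_m$ with $d(\sigma(t_j),x_j)\le E'+1$. For $h\in C_r(y,z)$, the integer $t(h):=d(y,h\sigma(t_0))-t_0$ lies in $[-r,r]$. As $M$ is large, $\sigma$ and $h\sigma$ fellow travel near these points, and $h\sigma(t_j)$ is within a constant $C=C(\delta)$ of $\sigma(t_j+t(h))$. So if $t(h)=t(h')$, then $h^{-1}h'$ moves $x_0,\dots,x_m$ by at most $r_0:=2E'+2C+2$. Hence $C_r(y,z)$ is finite, and so is its conjugate $C_r(x,g^{2M}x)$.
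\end{proof}

\subsection{Outer space}

From now on we assume that $k+N\ge 3$. Elements and subgroups of $G$ that are conjugate into some $G_i$ are \emph{peripheral}. A \emph{$(G,\F)$-tree} is an $\mathbb{R}$-tree with an isometric $G$-action in which every $G_i$ fixes a point. A \emph{free splitting} is a nontrivial minimal simplicial $(G,\F)$-tree with trivial edge stabilizers. Its nonperipheral vertex stabilizers are \emph{proper free factors}. A nonperipheral element is \emph{simple} if it lies in a proper free factor. A \emph{Grushko tree} is a metric free splitting whose vertex stabilizers are all peripheral.

The \emph{outer space} $\OO$ is the space of Grushko trees \cite{GL07}, topologized by the translation length functions $g\mapsto\|g\|_T$. Its closure $\Ob$ among nontrivial minimal $G$-trees is projectively compact and contains all free splittings. In every tree of $\Ob$, a nontrivial peripheral element has exactly one fixed point \cite{Hor17}. The group $\Out(G,\F)$ acts on $\Ob$, with $\|\Phi(g)\|_{\Phi T}=\|g\|_T$.

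An \emph{arc} is a compact segment that is not a point, and $|I|$ is the length of a segment $I$. If a subgroup $Q$ contains a hyperbolic element of $T$, we denote its minimal subtree by $T_Q$. For hyperbolic elements $u$ and $v$, we have \cite[Section 1]{CM87}
\begin{equation}\label{overlap}
\text{the axes of $u$ and $v$ share an arc}\iff \|uv\|_T\ne\|uv^{-1}\|_T .
\end{equation}

Maps $f:S\to T$, with $S\in\OO$ and $T\in\Ob$, are always assumed to be equivariant and linear on edges. We let $\vol(f)$ be the sum of the lengths $|f(e)|$, over representatives $e$ of the orbits of edges.

\begin{prop}[\cite{Hor17}, \cite{GH19}; see \cite{LL03} for free groups]\label{bbt}
Let $T\in\Ob$.
\begin{enumerate}
\item For every $f:S\to T$ and all $y,z\in S$, the set $f([y,z])$ lies in the $2\vol(f)$-neighborhood of $[f(y),f(z)]$.
\item If $T$ has dense orbits, there are maps $f:S\to T$ with $\vol(f)$ arbitrarily small.
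\item If $T_n\to T$ in $\Ob$ and $f:S\to T$, there are maps $f_n:S\to T_n$ such that $d(f_n(v),f_n(w))\to d(f(v),f(w))$ for all vertices $v,w$ of $S$.
\end{enumerate}
\end{prop}

The last assertion comes from the fact that the topology of $\Ob$ is also the equivariant Gromov--Hausdorff topology \cite{Pau89}.

\subsection{The free factor graph}

The \emph{free factor graph} $\FF$ has the free splittings as vertices, two of them being adjacent if they have a common refinement or a common nonperipheral elliptic element. It is countable and hyperbolic \cite{HM14,GH22}. We fix a base vertex $x$, and let $\psi:\OO\to\FF$ be the map that forgets the metric.

A tree $T\in\Ob\smallsetminus\OO$ is \emph{arational} if every proper free factor acts simplicially on its minimal subtree, with peripheral point stabilizers. In particular, simple elements are hyperbolic in $T$. Let $\AT$ be the space of arational trees. We write $T\sim T'$ if there are equivariant alignment-preserving bijections between $T$ and $T'$.

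\begin{prop}[{\cite[Section 4]{Hor14}, \cite[Section 4]{Hor17}; see also \cite[Section 11]{GH19}}]\label{arational}
An arational tree has dense orbits and trivial arc stabilizers. It is \emph{mixing}: given two arcs, the first is covered by finitely many translates of the second. Its point stabilizers are peripheral or infinite cyclic, and there are finitely many orbits of directions at points with nontrivial stabilizer.
\end{prop}

\begin{theo}[Guirardel--Horbez {\cite[Theorem 3]{GH22}}]\label{boundary}
There is an equivariant homeomorphism $\partial\psi:\AT/\!\sim\;\to\partial\FF$ with the following property. Let $S_n\in\OO$ converge to $T\in\Ob$.\begin{itemize}
\item If $T$ is arational, then $\psi(S_n)\to\partial\psi(T)$.
\item Otherwise, $\psi(S_n)$ has no accumulation point in $\partial\FF$.
\end{itemize}
\end{theo}

\begin{cor}\label{limits}
Let $T_n\to T$ in $\Ob$. If the $T_n$ are arational and $\partial\psi(T_n)$ converges, then $T$ is arational. If the $T_n$ are free splittings that stay in a bounded subset of $\FF$, then $T$ is not arational.
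\end{cor}

\begin{proof}
Approximate $T_n$ by a Grushko tree $S_n$, so closely that $S_n\to T$. In the first case we can take $\psi(S_n)$ arbitrarily close to $\partial\psi(T_n)$. In the second case we can take $S_n$ to refine $T_n$. Now apply Theorem \ref{boundary}.
\end{proof}

\begin{theo}[Guirardel--Horbez {\cite[Theorems 1 and 5]{GH22}}]\label{alternative}
A finitely generated subgroup of $\Out(G,\F)$ either contains an element that is loxodromic on $\FF$, or has a finite orbit of conjugacy classes of proper free factors.
\end{theo}

\subsection{Laminations}

We follow \cite{GH19}. Let $S\in\OO$, and let $V_\infty$ be its set of vertices of infinite valence. The set $\partial_\infty S\cup V_\infty$ is compact for the topology generated by open half-trees, and it does not depend on $S$. A \emph{leaf} is a pair of distinct points of this space. It spans a line in every Grushko tree, where we allow a line to end at a vertex of $V_\infty$.

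Any sequence of leaves whose lines contain a given edge has a subsequence that converges to a leaf. If $\ell_n\to\ell$, then in any Grushko tree, each compact segment of $\ell$ is contained in $\ell_n$ for all large $n$. A leaf is \emph{simple} if it is a limit of axes of simple elements; the set of simple leaves is closed and $G$-invariant.

For $T\in\Ob$, let $L^2(T)$ be the set of leaves that, for every $\varepsilon>0$, are limits of axes of nonperipheral elements $g$ with $\|g\|_T\le\varepsilon$. Let $L^1(T)$ be the set of points of $\partial_\infty S$ represented by rays with bounded image under one, and hence every, map $S\to T$.

\begin{theo}[Guirardel--Horbez {\cite[Proposition 5, Section 4 and Theorem 3$''$]{GH19}}]\label{duality}
Let $T,T'\in\Ob$.
\begin{enumerate}
\item If $T_n\to T$, and leaves $\ell_n\in L^2(T_n)$ converge to a leaf $\ell$, then both endpoints of $\ell$ lie in $L^1(T)\cup V_\infty$.
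\item Let $\ell$ be a leaf with an endpoint $\alpha\in L^1(T)$. Let $e_n$ be edges of $\ell$ tending to $\alpha$, and let $g_n\in G$ be such that $g_ne_n$ does not depend on $n$. Then every accumulation point of $(g_n\ell)$ lies in $L^2(T)$.
\item If $T$ is arational and $L^2(T)\cap L^2(T')$ contains a simple leaf, then $T'$ is arational.
\end{enumerate}
\end{theo}

\section{A rigidity property of arational trees}

Given an arc $J$ in a $G$-tree $T$, let $G(J)$ be the subgroup generated by the elements $g$ such that $gJ\cap J$ is an arc. We say that a subgroup $P\subseteq G$ is \emph{visible} in $T$ if $G(J)$ contains a conjugate of $P$ for every arc $J\subseteq T$. We denote by $K(P)$ the group of elements of $\Out(G,\F)$ having a representative that fixes $P$ pointwise. The sets $C_r(y,z)$ are taken in $\Out(G,\F)$.

\begin{prop}\label{rigidity}
Let $T\in\AT$, let $\xi:=\partial\psi(T)$, and let $P$ be a finitely generated subgroup that is visible in $T$. Let $\Phi_n\in\Out(G,\F)$ be such that $d(x,\Phi_nx)$ is bounded and $\Phi_n\xi\to\xi$. Then there is a left coset of $K(P)$ that contains $\Phi_n$ for infinitely many $n$.
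\end{prop}

The following lemma will serve as a substitute for local compactness. The first step of its proof is the duality argument used in \cite{BR15,Ham12,GH19} to show that arational trees lie at infinity.

\begin{lemma}\label{finite}
Let $R_n\in\AT$ converge to $R\in\AT$. Let $\gamma_n$ be nonperipheral elements that are elliptic in free splittings $x_n$, and assume that $(x_n)$ is bounded in $\FF$. After passing to a subsequence and conjugating the $\gamma_n$, there is $c>0$ with the following property.

For every $\varepsilon>0$, there is a finite set $W\subseteq G$ such that for all large $n$, the axis of $\gamma_n$ in $R_n$ contains an arc $I_n$ of length $c$ satisfying
\[
\{g\in G\mid |gI_n\cap I_n|\ge\varepsilon\}\subseteq W .
\]
Moreover, $\|\gamma_n\|_{R_n}$ is bounded away from $0$ along this subsequence.
\end{lemma}

\begin{proof}
The $\gamma_n$ are simple, hence hyperbolic in $R_n$. We conjugate them and extract a subsequence so that their axes in a fixed Grushko tree converge to a leaf $\ell=(\alpha,\omega)$, which is simple. We may also assume that the trees $x_n$, suitably rescaled, converge to some $R'\in\Ob$. By Corollary \ref{limits}, the tree $R'$ is not arational.

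We claim that $\alpha,\omega\notin L^1(R)$. Suppose for instance that $\alpha\in L^1(R)$. The axis of $\gamma_n$ belongs to $L^2(x_n)$, so $\alpha\in L^1(R')$ by Theorem \ref{duality}(1). By Theorem \ref{duality}(2), some limit of translates of $\ell$ lies in $L^2(R)\cap L^2(R')$. This leaf is simple, so $R'$ is arational by Theorem \ref{duality}(3), a contradiction.

If $\alpha$ and $\omega$ both lie in $V_\infty$, their stabilizers fix distinct points of $R$ by Proposition \ref{arational}, and we let $4c$ be the distance between these points. Otherwise we let $c:=1$. In both cases, the claim shows that for every $S\in\OO$ and every $f:S\to R$, the line $\ell\subseteq S$ contains vertices $v,w$ with $d(f(v),f(w))\ge 4c$.

Let $\varepsilon>0$, and let $\eta:=\min(c,\varepsilon/3)$. Using Proposition \ref{bbt}, choose $f:S\to R$ with $2\vol(f)<\eta$, and approximations $f_n:S\to R_n$. Let $\sigma:=[v,w]$, with $v,w$ as above. For large $n$, we have $2\vol(f_n)\le\eta$ and $d(f_n(v),f_n(w))\ge 3c$, and $\sigma$ lies in the axis of $\gamma_n$ in $S$. Proposition \ref{bbt}(1), applied to $[\gamma_n^{-1}v,\gamma_nv]$, shows that $f_n(v)$ is $\eta$-close to the axis of $\gamma_n$ in $R_n$, and the same holds for $f_n(w)$. So this axis contains an arc $I_n\subseteq f_n(\sigma)$ of length $c$.

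Let $W$ be the set of elements $g$ such that $\sigma$ and $g\sigma$ share an edge. It is finite because edge stabilizers in $S$ are trivial. If $g\notin W$, there is a point $p\in S$ that lies on every path from $\sigma$ to $g\sigma$. By Proposition \ref{bbt}(1), every point of $f_n(\sigma)\cap f_n(g\sigma)$ is then $\eta$-close to $f_n(p)$. Therefore $|gI_n\cap I_n|\le 2\eta<\varepsilon$, as required.

Finally, take $\varepsilon=c/2$. For large $n$, either $\|\gamma_n\|_{R_n}>c/2$ or $\gamma_n\in W$. Each of the finitely many simple elements of $W$ has translation length in $R_n$ converging to a positive number. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigidity}]
We pass to subsequences freely. Choose $\lambda_n>0$ so that $R_n:=\lambda_n\Phi_nT$ converges to some $R\in\Ob$. By Corollary \ref{limits}, the tree $R$ is arational. Fix a simple element $\gamma$. Since $d(x,\Phi_n^{-1}x)=d(x,\Phi_nx)$ is bounded, Lemma \ref{finite} applies to the conjugacy classes $\Phi_n^{-1}(\gamma)$ in the constant sequence $T$, and to the classes $\Phi_n(\gamma)$ in $R_n$. So both
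\[
\|\Phi_n^{-1}(\gamma)\|_T=\lambda_n^{-1}\|\gamma\|_{R_n}
\qquad\text{and}\qquad
\|\Phi_n(\gamma)\|_{R_n}=\lambda_n\|\gamma\|_T
\]
are bounded away from $0$. Hence there is $\lambda\ge 1$ with $\lambda^{-1}\le\lambda_n\le\lambda$ for all $n$.

Let $c$ and $\gamma_n\in\Phi_n(\gamma)$ be given by the second application of Lemma \ref{finite}. Choose arcs $J_1,\dots,J_p$ in the axis of $\gamma$ in $T$, so that every arc of length at least $c/\lambda$ in this axis contains a $\langle\gamma\rangle$-translate of one of them. As $P$ is finitely generated and visible, there are finite sets $U_j\subseteq G$ such that $uJ_j\cap J_j$ is an arc for all $u\in U_j$, and $\langle U_j\rangle$ contains a conjugate of $P$. Let $\varepsilon>0$ be such that all these intersections have length at least $\lambda\varepsilon$, and let $W$ and $I_n$ be given by Lemma \ref{finite}.

Let $\varphi_n$ be a representative of $\Phi_n$ with $\varphi_n(\gamma)=\gamma_n$. There is a homothety $\theta_n:T\to R_n$ of ratio $\lambda_n$ with $\theta_n(gy)=\varphi_n(g)\theta_n(y)$ for all $g$ and $y$. It maps the axis of $\gamma$ to that of $\gamma_n$. We may precompose $\theta_n$ with a power of $\gamma$, and $\varphi_n$ with the corresponding inner automorphism. After doing so and extracting, we have $\theta_n(J_j)\subseteq I_n$ for an index $j$ independent of $n$. For $u\in U_j$, we get
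\[
|\varphi_n(u)I_n\cap I_n|\ge\lambda_n|uJ_j\cap J_j|\ge\varepsilon ,
\]
so $\varphi_n(u)\in W$. Thus infinitely many of the $\varphi_n$ agree on $U_j$, and hence on a conjugate of $P$. Their outer classes lie in one left coset of $K(P)$.
\end{proof}

\begin{cor}\label{cosets}
Let $\xi$ and $P$ be as in Proposition \ref{rigidity}, let $r\ge 0$, and let $y_n\in\FF$ converge to $\xi$. Then for all large $n$, the set $C_r(x,y_n)$ meets only finitely many left cosets of $K(P)$.
\end{cor}

\begin{proof}
Otherwise, after extraction, we can pick elements $\Phi_n\in C_r(x,y_n)$ in pairwise distinct cosets. We have $\Phi_ny_n\to\xi$ and $(\Phi_n\xi|\Phi_ny_n)_x\ge(\xi|y_n)_x-r\to\infty$. So $\Phi_n\xi\to\xi$, which contradicts Proposition \ref{rigidity}.
\end{proof}

\section{Nonelementary groups of twists}\label{sec-twists}

Let $s:=k+N$. Let $a_{k+1},\dots,a_s$ be a basis of $F_N$, and set $G_i:=\langle a_i\rangle$ for $i>k$; these subgroups are not peripheral. For each $i\le k$, choose a nontrivial element $a_i\in G_i$. We set
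\[
P:=\langle a_1\rangle\ast\dots\ast\langle a_s\rangle,\qquad G^i:=\ast_{j\ne i}G_j,\qquad P^i:=\ast_{j\ne i}\langle a_j\rangle .
\]
For $c\in P^i$, the \emph{twist} $\tau_{i,c}\in\Aut(G)$ is the identity on $G^i$. If $i\le k$, it sends $g\in G_i$ to $cgc^{-1}$, and if $i>k$, it sends $a_i$ to $a_ic$. Let $H\subseteq\Aut(G)$ be the group generated by all these twists. It preserves $P$, it is generated by the finitely many twists $\tau_{i,a_j}$, and it acts on $\Ob$ and $\FF$ through $\Out(G,\F)$. This section is devoted to the following result.

\begin{theo}\label{twists}
The action of $H$ on $\FF$ is nonelementary, and there is an arational tree $T$ such that $\partial\psi(T)\in\Lambda(H)$ and $P$ is visible in $T$.
\end{theo}

We will use the following observation twice: the group $P$ has no fixed point in a free splitting, or more generally in a tree of $\Ob$. Indeed, for $i\le k$ the only fixed point of $a_i$ is that of $G_i$, so a point fixed by $P$ would be fixed by $G$.

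\paragraph*{Stationary measures on $\partial\FF$.}

Fix a probability measure $\mu$ on $H$ with full support. The main step is the following statement.

\begin{prop}\label{stationary}
Let $\nu$ be a $\mu$-stationary probability measure on $\Lambda(H)$. Then $\nu$-almost every point is represented by an arational tree in which $P$ is visible.
\end{prop}

As in \cite{Hor16}, we rely on a maximum principle that goes back to Ballmann \cite{Bal89}, Woess \cite{Woe89} and Kaimanovich--Masur \cite{KM96}.

\begin{lemma}\label{maximum}
Let $D$ be a countable $H$-set, and let $\Theta:\Lambda(H)\to D$ be measurable and equivariant. Then $\Theta(\xi)$ has a finite $H$-orbit for $\nu$-almost every $\xi$.
\end{lemma}

\begin{proof}
The measure $\Theta_\ast\nu$ is stationary. In an orbit of positive mass, the points of maximal mass form a finite nonempty set. The mass of a point is a weighted average, with positive weights, of the masses of its translates. So this set is $H$-invariant, and it is the whole orbit.
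\end{proof}

The absence of finite orbits will come from the next lemma.

\begin{lemma}\label{no-orbit}
Let $A\subseteq G$ be either a proper free factor, or a finitely generated subgroup that contains a hyperbolic element of some $T\in\Ob$ and acts on $T_A$ with dense orbits. Assume that the conjugacy class of $A$ has a finite $H$-orbit. Then $P$ fixes a point in every $(G,\F)$-tree in which $A$ does.
\end{lemma}

We now define the map $\Theta$. A subgroup $Q\subseteq G$ is \emph{transverse} in an arational tree $T$ if it contains a hyperbolic element, and $gT_Q\cap T_Q$ contains no arc for any $g\in G\smallsetminus Q$. The second condition says that for $g\notin Q$, the axis of a hyperbolic element of $Q$ never shares an arc with that of a hyperbolic element of $gQg^{-1}$. In particular, transversality only depends on the $\sim$-class of $T$.

For a finitely generated subgroup $Q\subseteq P$, let $\kappa(Q)$ be the least integer $\kappa\ge 1$ such that $u^\kappa\in Q$ for every $u\in P$ with $\langle u\rangle\cap Q\ne\{1\}$. To see that it exists, let $P$ act on a simplicial tree with trivial edge stabilizers and finite vertex stabilizers. Elements of finite order have bounded order. If $u$ has infinite order and a nontrivial power in $Q$, its axis lies in the minimal subtree of $Q$. This subtree has a finite number $n_Q$ of $Q$-orbits of oriented edges, so $u^j\in Q$ for some $1\le j\le n_Q$. Notice that $\kappa$ is invariant under automorphisms of $P$.

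\begin{lemma}\label{transverse}
Let $T\in\AT$ be such that $\partial\psi(T)\in\Lambda(H)$.
\begin{enumerate}
\item If no proper subgroup of $P$ is transverse in $T$, then $P$ is visible in $T$.
\item Let $Q\subsetneq P$ be transverse in $T$. Then $Q$ is finitely generated, it acts on $T_Q$ with dense orbits, and there is a $(G,\F)$-tree in which $Q$ fixes a point and $P$ does not.
\item For each $\kappa$, there are only finitely many $P$-conjugacy classes of transverse subgroups $Q\subsetneq P$ with $\kappa(Q)=\kappa$.
\end{enumerate}
\end{lemma}

Let $D$ be the countable set of finite collections of $P$-conjugacy classes of finitely generated subgroups of $P$. For $\xi=\partial\psi(T)\in\Lambda(H)$, consider the proper subgroups of $P$ that are transverse in $T$. We let $\Theta(\xi)\in D$ be the set of classes of those for which $\kappa$ is smallest, with $\Theta(\xi)=\emptyset$ if there are none. The map $\Theta$ is $H$-equivariant.

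\begin{lemma}\label{measurable}
The map $\Theta$ is measurable.
\end{lemma}

Lemmas \ref{no-orbit}, \ref{transverse} and \ref{measurable} are proved in the next three paragraphs. Granting them, we can establish Proposition \ref{stationary}.

\begin{proof}[Proof of Proposition \ref{stationary}]
By Lemma \ref{maximum}, for almost every $\xi$, each class in $\Theta(\xi)$ has a finite $H$-orbit. Lemmas \ref{no-orbit} and \ref{transverse}(2) show that there is no such class. So $\Theta(\xi)=\emptyset$ almost everywhere, and Lemma \ref{transverse}(1) applies.
\end{proof}

\paragraph*{Subgroups with a finite orbit.}

Consider the graph of groups with a central vertex carrying the trivial group, an edge joining it to a vertex with group $G_i$ for each $i\le k$, and a loop representing $a_i$ for each $i>k$. Let $S_0\in\OO$ be its Bass--Serre tree, and let $o\in S_0$ be the base lift of the central vertex.

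We first describe the effect of a twist. Let $c\in P^i$ and $\gamma\in G$ be nonperipheral, with $\gamma$ not conjugate into $G^i$. Up to conjugacy, we can write $\gamma$ as a cyclically reduced word $z_1u_1\cdots z_tu_t$, with \emph{syllables} $u_j\in G^i$. Here $z_j\in G_i\smallsetminus\{1\}$ and $u_j\ne 1$ if $i\le k$, while $z_j=a_i^{\pm1}$ if $i>k$. The axis of $\gamma$ in $S_0$ contains a translate of each segment $[o,u_jo]$.

If $i\le k$, then $\tau_{i,c}^n$ replaces $u_j$ by $c^{-n}u_jc^n$. If $i>k$, it replaces $u_j$ by
\[
c^nu_j,\qquad u_jc^{-n},\qquad c^nu_jc^{-n}\qquad\text{or}\qquad u_j,
\]
according to whether the exponents of $(z_j,z_{j+1})$ are $(+,+)$, $(-,-)$, $(+,-)$ or $(-,+)$. The stabilizer of an end of the axis of $c$ is the centralizer of $c$, which is cyclic. It follows that the axis of $\tau_{i,c}^n(\gamma)$ shares with some translate of the axis of $c$ a segment whose length tends to infinity with $n$, unless one of the following holds:
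\begin{itemize}
\item $i\le k$, and $c$ commutes with all syllables;
\item $i>k$, the exponents alternate, and $c$ commutes with all syllables that follow a positive exponent (these are nontrivial).
\end{itemize}
When neither holds, we say that $(i,c)$ \emph{moves} $\gamma$. In that case, no nontrivial power of $\tau_{i,c}$ fixes the conjugacy class of $\gamma$.

\begin{proof}[Proof of Lemma \ref{no-orbit}]
Let $\mathcal{C}$ be the set of nonperipheral elements having a nontrivial power conjugate into $A$. By Serre's lemma \cite[I.6.5]{Ser80}, it is enough to show that $\mathcal{C}$ contains all products $a_ia_j$ with $i\ne j$, and all $a_i$ with $i>k$.

We claim that if $(i,c)$ moves some $\gamma\in\mathcal{C}$, then $c\in\mathcal{C}$. Indeed, some nontrivial power of $\tau_{i,c}$ fixes the conjugacy class of $A$. So arbitrarily long segments of the axis of $c$ have translates in the minimal subtree of $A$ in $S_0$. This subtree has finitely many $A$-orbits of edges. Hence there are an oriented edge $e$ and $n\ne 0$ such that $e$ and $c^ne$ lie in the same orbit under a conjugate of $A$. As $e$ has trivial stabilizer, this conjugate contains $c^n$.

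We next show that $\mathcal{C}$ meets some $G^i$. Assume not, and let $\gamma\in A$ be any nonperipheral element. Then $\gamma$ is not conjugate into any $G^i$, and by the claim it is moved by no pair $(i,c)$. So for every $i$, some nontrivial element commutes with all nonperipheral elements of $P^i$. This forces $P^i\simeq\mathbb{Z}/2\mathbb{Z}\ast\mathbb{Z}/2\mathbb{Z}$ for all $i$. Thus $s=k=3$, the $a_i$ are involutions, and whenever $\{i,j,l\}=\{1,2,3\}$, all syllables of $\gamma$ in $G^i$ are powers of $a_ja_l$. In particular $\gamma$ is a cyclic word in $a_1,a_2,a_3$ with no subword of the form $a_ja_la_j$. So every nonperipheral element of $A$ is conjugate to a power of $w:=a_1a_2a_3$. We get a contradiction in both cases of the lemma.
\begin{itemize}
\item If $A$ is a proper free factor, it is generated by conjugates of two distinct $G_i$. It therefore has a nonperipheral element whose image in $G_1\times G_2\times G_3$ has exactly two nontrivial coordinates. No conjugate of a power of $w$ has this property.
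\item In the other case, the translation lengths of $A$ in $T$ lie in $\|w\|_T\,\mathbb{Z}$. Then the action on $T_A$ is simplicial, so its orbits are not dense.
\end{itemize}

So let $\gamma\in\mathcal{C}\cap G^i$. Choose $j$ such that $\gamma$ is not conjugate into $G^j$, and choose $l\notin\{i,j\}$. The centralizer of $a_ia_l$ is $\langle a_ia_l\rangle$, and the syllables of $\gamma$ in $G^j$ involve no letter of $G_i$. Hence $(j,a_ia_l)$ moves $\gamma$, and $a_ia_l\in\mathcal{C}$.

For distinct $p,q\ne i$, the pair $(i,a_pa_q)$ moves $a_ia_l$, so $a_pa_q\in\mathcal{C}$. Exchanging the roles of $i$ and $l$, we find that $\mathcal{C}$ contains $a_pa_q$ for all $p\ne q$. Finally, if $p>k$, we choose distinct $i,l\ne p$. Then $(i,a_p)$ moves $a_ia_l$, so $a_p\in\mathcal{C}$.
\end{proof}

\paragraph*{Transverse subgroups.}

We use Guirardel's transverse coverings \cite[Section 4]{Gui04}, in a way similar to the study of stabilizers of arational trees in \cite{GH22}.

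\begin{proof}[Proof of Lemma \ref{transverse}]
We first check that $P$ is transverse in $T$. It has no fixed point, so it contains a hyperbolic element. The minimal subtree of $P$ in $S_0$ is the $P$-orbit of a set containing exactly one edge from each $G$-orbit. So it shares no edge with its translate by any $g\notin P$. By \eqref{overlap}, the equality $\|uv\|=\|uv^{-1}\|$ holds in $S_0$ for all nonperipheral $u\in P$ and $v\in gPg^{-1}$, whenever $g\notin P$. Since $H$ preserves $P$, these equalities hold in every projective limit of trees in $HS_0$. By Theorem \ref{boundary}, one of these limits is equivalent to $T$. Applying \eqref{overlap} again shows that $P$ is transverse in $T$.

\smallskip
(1) By mixing, every arc of $T$ contains a translate of an arc $J\subseteq T_P$. It is enough to show that $Q:=G(J)$ equals $P$. We have $Q\subseteq P$ because $P$ is transverse. The set $Z:=QJ$ is a subtree, and each of its arcs is covered by finitely many $Q$-translates of $J$. So if $gZ\cap Z$ contains an arc, then $gq'J\cap qJ$ is an arc for some $q,q'\in Q$, and therefore $g\in Q$. Together with mixing, this shows that $Q$ acts on $Z$ with dense orbits. In particular $Q$ contains a hyperbolic element, and $T_Q\subseteq Z$. Hence $Q$ is transverse, and $Q=P$ by assumption.

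\smallskip
(2) By mixing and transversality, $Q$ acts on $T_Q$ with dense orbits. Call the translates of the closure of $T_Q$ \emph{pieces}. Two distinct pieces meet in at most one point, and every arc is covered by finitely many pieces. Let $\Sigma$ be the skeleton of this transverse covering. It is a bipartite simplicial tree, with one vertex for each piece and one for each point lying in at least two pieces, and its edges are given by incidence. It is a $(G,\F)$-tree. It is nontrivial and minimal, because the pieces form a single orbit and $Q\ne G$.

Every edge stabilizer of $\Sigma$ is conjugate to some $Q\cap G_y$, where $G_y$ is the stabilizer of a point $y\in T$. By Proposition \ref{arational}, the group $P_y:=P\cap G_y$ is cyclic, so edge stabilizers are cyclic. They are also nontrivial. Otherwise, collapsing all other orbits of edges would give a free splitting in which $Q$ is elliptic. Then $Q$ would lie in a proper free factor and act simplicially on $T_Q$, a contradiction.

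The group $Q$ is a vertex stabilizer for the action of the finitely generated group $P$ on $\Sigma$, and edge stabilizers are cyclic. So $Q$ is finitely generated. As $Q$ is not cyclic, it fixes only one vertex of $\Sigma$. The stabilizer of this vertex is $Q\ne P$, so $P$ has no fixed point in $\Sigma$.

\smallskip
(3) Keep the above notation. Since $P$ is transverse, the pieces that share an arc with $T_P$ are the $P$-translates of the closure of $T_Q$. Say that two directions of $T_P$ at a point $y$ are equivalent if their germs lie in the same piece. An arc of $T_P$ lies in a single piece exactly when its two directions are equivalent at each of its interior points. So these equivalence relations determine the $P$-conjugacy class of $Q$.

Assume that there are at least two classes at $y$. Then each class is preserved by an edge stabilizer of $\Sigma$, which is a nontrivial subgroup of the form $P_y\cap pQp^{-1}$ with $p\in P$. So $P_y=\langle u\rangle$ is nontrivial, and $u^\kappa$ preserves every class. By Proposition \ref{arational} and transversality of $P$, there are finitely many $P$-orbits of directions of $T_P$ at points with $P_y\ne\{1\}$. Thus only finitely many $P$-orbits of points are involved, and at each of them there are finitely many directions modulo $\langle u^\kappa\rangle$. This leaves finitely many possibilities for the relations.
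\end{proof}

\paragraph*{Measurability of $\Theta$.}

\begin{proof}[Proof of Lemma \ref{measurable}]
Let $u,v\in G$. The set of arational trees in which $u$ is hyperbolic is open. By \eqref{overlap}, so is the set of those in which $u$ and $v$ are hyperbolic and their axes share an arc. Both sets are unions of $\sim$-classes, so they have open images in $\partial\FF$ by Theorem \ref{boundary}. Transversality of a given subgroup is a countable Boolean combination of such conditions, so it defines a Borel subset of $\partial\FF$. As $P$ has countably many finitely generated subgroups, the fibers of $\Theta$ are Borel.
\end{proof}

\paragraph*{End of the proof of Theorem \ref{twists}.}

Since $P$ has no fixed point in any free splitting, Lemma \ref{no-orbit} shows that $H$ has no finite orbit of conjugacy classes of proper free factors. By Theorem \ref{alternative}, it contains a loxodromic element.

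Assume that $H$ has a finite orbit in $\Lambda(H)$. The uniform measure on this orbit is stationary. By Proposition \ref{stationary}, the orbit contains a point $\xi$ represented by a tree in which $P$ is visible. The twist $\tau:=\tau_{1,a_2a_3}$ fixes the one-edge free splitting having $G^1$ as a vertex group, and some nontrivial power of $\tau$ fixes $\xi$. Applying Proposition \ref{rigidity} to the iterates of this power, we find that a nontrivial power of $\tau$ has its outer class in $K(P)$. This is impossible, because $(1,a_2a_3)$ moves $a_1a_2\in P$.

Therefore $H$ is nonelementary. So $\Lambda(H)$ carries a $\mu$-stationary measure, and Proposition \ref{stationary} provides the required tree. \qed

\section{Proof of Theorems \ref{main} and \ref{general}}

We first assume Assertion 3 of Theorem \ref{general} and prove Assertion 2. For $i\le k$, let $\Omega_i\subseteq G_i\smallsetminus\{1\}$ be a finite nonempty set that is fixed pointwise by no nontrivial automorphism of $G_i$. List all tuples $(a_1,\dots,a_k)\in\Omega_1\times\dots\times\Omega_k$, possibly with repetitions, so that consecutive tuples differ in at most one coordinate. Let $P_1,\dots,P_m$ and $H_1,\dots,H_m$ be the groups associated with these tuples in Section \ref{sec-twists}, for a fixed basis of $F_N$. We need two algebraic observations.

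First, $K(P_j)$ commutes with the image of $H_j$ in $\Out(G,\F)$. Indeed, let $\varphi$ be an automorphism that permutes $\F$ and fixes $P_j$ pointwise. For $i\le k$, the subgroup $\varphi(G_i)$ is maximal peripheral and contains $a_i$, so it equals $G_i$. Since $\varphi$ also fixes every $c\in P_j$, it commutes with each twist $\tau_{i,c}$.

Second, $K(P_1)\cap\dots\cap K(P_m)$ is trivial. Indeed, an element of this intersection has, for each $j$, a representative $\varphi_j$ that fixes $P_j$ pointwise. As $k+N\ge 3$, the group $P_j\cap P_{j+1}$ contains nontrivial elements of two distinct factors, so its centralizer is trivial. Hence $\varphi_j=\varphi_{j+1}$. The resulting automorphism fixes $F_N$ and all the sets $\Omega_i$ pointwise, and it preserves each $G_i$. It is therefore the identity.

By Theorem \ref{twists}, there is a point $\xi_j\in\Lambda(H_j)$ represented by a tree in which $P_j$ is visible. Choose $\eta_j\in\Lambda(H_j)$ distinct from $\xi_{j+1}$, where indices are taken modulo $m$. Let $g_{j,n}$ be outer classes of elements of $H_j$ such that $g_{j,n}x\to\xi_j$ and $g_{j,n}^{-1}x\to\eta_j$. There is a constant $E$ with $(g_{j,n}^{-1}x|g_{j+1,n}x)_x\le E$ for all $j$ and $n$. Let $L$ and $r_0$ be given by Lemma \ref{wpd}. By Corollary \ref{cosets}, we can fix $n$ so large that the elements $g_j:=g_{j,n}$ have the following properties: $d(x,g_jx)\ge L$, and $C_{r_0}(x,g_jx)$ meets only finitely many left cosets of $K(P_j)$.

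Set $w_j:=g_1\cdots g_{j-1}$ for $1\le j\le m+1$. If $\Psi\in\Out(G,\F)$ moves each point $w_jx$ by at most $r_0$, then $w_j^{-1}\Psi w_j\in C_{r_0}(x,g_jx)$ for all $j\le m$. Suppose that there are infinitely many such elements. Then two distinct ones $\Psi,\Psi'$ determine the same cosets for all $j$, and $\Phi:=\Psi^{-1}\Psi'$ satisfies
\[
w_j^{-1}\Phi w_j\in K(P_j)\qquad\text{for all } j\le m .
\]
For $j=1$ this gives $\Phi\in K(P_1)$, so $\Phi$ commutes with $g_1=w_2$. Hence $\Phi\in K(P_2)$, so $\Phi$ also commutes with $g_2$. By induction, $\Phi$ lies in every $K(P_j)$. Thus $\Phi$ is trivial, a contradiction. Lemma \ref{wpd} now shows that $g_1\cdots g_m$ is loxodromic and WPD, which proves Assertion 2.

Assertion 2 implies Assertion 1, because $\Out(G,\F)$ is not virtually cyclic by Theorem \ref{twists}.

We finally assume Assertion 1, and suppose that Assertion 3 fails for $G_1$. Then every finite subset of $G_1$ has infinite pointwise stabilizer in $\Aut(G_1)$, since a finite stabilizer could be made trivial by enlarging the subset. The outer automorphisms that restrict to a conjugation on each of $G_1,\dots,G_k$ form an infinite normal subgroup of $\Out(G,\F)$. By \cite[Lemma 7.1]{Osi16}, this subgroup contains an element $\Phi$ that is loxodromic for an acylindrical action of $\Out(G,\F)$. All nontrivial powers of $\Phi$ then have virtually cyclic centralizers \cite{DGO17}.

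A representative of $\Phi$ is described by finitely many elements of $G$, namely the conjugators of the $G_i$ and the images of a basis of $F_N$. Let $\mathcal{A}$ be the group of automorphisms of $G_1$ that fix all letters from $G_1$ occurring in these elements, extended by the identity on $G^1$. It is infinite, it embeds in $\Out(G,\F)$, and it commutes with $\Phi$. So it contains a nontrivial power of $\Phi$. But $\mathcal{A}$ also commutes with the twist $\tau=\tau_{1,a_2a_3}$, for any choice of the $a_i$. Hence a nontrivial power of $\tau$ has its outer class in $\mathcal{A}$. This is impossible, as $\mathcal{A}$ fixes $S_0$ while $\|\tau^n(a_1a_2)\|_{S_0}\to\infty$. Theorem \ref{general} is proved.

If $G$ is as in Theorem \ref{main}, its Grushko decomposition satisfies $k+N\ge 3$, and $\Out(G)=\Out(G,\F)$. Finite generating sets of the $G_i$ give Assertion 3, so Theorem \ref{main} follows. \qed

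\begin{rk}\label{two}
The finitely generated groups whose Grushko decomposition has two factors can be treated directly. We use the description of their automorphisms in \cite{Lev05}, and the fact that no finite index subgroup of an acylindrically hyperbolic group has two commuting infinite normal subgroups \cite[Section 7]{Osi16}. Let $A$ and $B$ be finitely generated, nontrivial, freely indecomposable and not infinite cyclic.
\begin{itemize}
\item The group $\Out(F_2)\simeq GL_2(\mathbb{Z})$ is acylindrically hyperbolic.
\item The group $\Out(A\ast\langle t\rangle)$ is not. It is finite if $A$ is finite. Otherwise, the maps $t\mapsto at$ and $t\mapsto ta$, for $a\in A$, form two commuting infinite normal subgroups of a subgroup of index $2$.
\item The group $\Out(A\ast B)$ contains $\Aut(A)\times\Aut(B)$ with index at most $2$, and is equal to it if $A\not\simeq B$. So it is acylindrically hyperbolic exactly when one of $\Aut(A)$ and $\Aut(B)$ is finite and the other is acylindrically hyperbolic.
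\end{itemize}
\end{rk}

\end{document}
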